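\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\title{The hitting time for Hamilton-universality in families of random graphs and digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Safe}{\mathrm{Safe}}
\newcommand{\SMALL}{\mathit{SMALL}}

\begin{document}
\maketitle

\begin{abstract}
Graphs $G_1,\ldots,G_m$ on a common set of $n$ vertices form a \emph{Hamilton-universal} family if for every map $\chi:[n]\to[m]$ there is a Hamilton cycle whose $i$th edge belongs to $G_{\chi(i)}$.

We show that for every $1\le m\le n$, if edges are added in random order to $m$ empty graphs, then typically the family becomes Hamilton-universal at the very step at which all the graphs reach minimum degree two. In particular, the threshold for $n$ independent copies of $\mathcal G(n,p)$ is $p=\frac{2\log n+\log\log n+\omega(1)}{n}$. This determines the optimal constant in a theorem of Christoph, Martinsson and Milojevi\'c, and solves a problem from Frieze's bibliography on Hamilton cycles.

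The result follows from a general theorem, proved using McDiarmid's coupling, which has two further applications. The first is a hitting time result for families of random digraphs, where the color and the direction of every edge are prescribed. The second shows that a randomly colored random graph contains Hamilton cycles with all color patterns once its rarest color passes the Hamiltonicity threshold.
\end{abstract}

\section{Introduction}

Let $G_1,\ldots,G_m$ be graphs on the vertex set $[n]$, and think of the edges of $G_a$ as having color $a$. A \emph{pattern} is a map $\chi:[n]\to[m]$. The family is \emph{Hamilton-universal} if for every pattern $\chi$ there is a Hamilton cycle $v_0v_1\ldots v_{n-1}v_0$ whose $i$th edge belongs to $G_{\chi(i)}$ for all $i$. We study two random models. In the first, the $G_a$ are independent copies of $\mathcal G(n,p)$. The second is the \emph{$m$-graph process}, which starts with $m$ empty graphs and inserts the $m\binom n2$ colored edges one at a time, in a uniformly random order. The constant patterns show that in a Hamilton-universal family every graph has minimum degree at least two. The question is whether, with high probability (w.h.p.), anything more is needed.

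For $m=1$ nothing more is needed, by the theorem of Bollob\'as \cite{Bol} and of Ajtai, Koml\'os and Szemer\'edi \cite{AKS}. For several colors, the first results concerned one pattern at a time in a randomly colored random graph. Espig, Frieze and Krivelevich \cite{EFK} and Anastos and Frieze \cite{AF} found the hitting time for a periodic pattern, and Frieze and Pegden \cite{FP} treated an arbitrary pattern with a bounded number of colors. Bowtell, Morris, Pehova and Staden \cite{BMPS} showed that $n$ graphs of minimum degree $(1/2+o(1))n$ are Hamilton-universal. Christoph, Martinsson and Milojevi\'c \cite{CMM} then proved that $n$ independent copies of $\mathcal G(n,p)$ are w.h.p.\ Hamilton-universal if $p\ge C\log n/n$, for a large constant $C$. Finding the optimal constant is posed as a problem in Frieze's bibliography \cite{Fbib}.

Our first result shows that this constant is $2$, and in fact identifies the hitting time.

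\begin{theorem}\label{main}
Let $1\le m=m(n)\le n$. Then w.h.p.\ the $m$-graph process becomes Hamilton-universal at the first step at which all $m$ graphs have minimum degree at least two. Consequently, for
$$p=\frac{\log (nm)+\log\log n+x_n}{n},$$
the probability that $m$ independent copies of $\mathcal G(n,p)$ are Hamilton-universal tends to $1$ if $x_n\to\infty$, and to $0$ if $x_n\to-\infty$.
\end{theorem}

We derive Theorem \ref{main} from a general statement, which allows directed edges and arbitrary dependence between the colors on a pair of vertices. An \emph{alphabet} is a nonempty finite set $\Sigma$ with an involution $a\mapsto\bar a$. A \emph{system} $S$ assigns a set $S(u,v)\subseteq\Sigma$ to every ordered pair of distinct vertices of $[n]$, in such a way that $a\in S(u,v)$ if and only if $\bar a\in S(v,u)$. For example, $m$ graphs form a system with $\Sigma=[m]$ and $\bar a=a$. Similarly, $m$ digraphs form a system with $\Sigma=[m]\times\{+,-\}$, where $(i,+)\in S(u,v)$ means that $uv$ is an arc of the $i$th digraph, and the involution changes the sign.

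A path or cycle $v_0v_1\ldots v_r$ \emph{spells} the word $w_1\ldots w_r$ if $w_i\in S(v_{i-1},v_i)$ for all $i$. The system is \emph{Hamilton-universal} if every word of length $n$ is spelled by a Hamilton cycle. Write $N^S_a(v)=\{u:a\in S(v,u)\}$. We call $S$ \emph{admissible} if every vertex $v$ has $|N_a^S(v)|\ge2$ for all letters $a$, apart from at most one exceptional letter, which must satisfy $\bar a\ne a$ and $|N_a^S(v)|=1$.

\begin{theorem}\label{general}
Let $\gamma=10^{-4}$, let $\Lambda$ be a constant and let $|\Sigma|\le 2n$. Let $S_0\subseteq S_1$ be random systems such that the random variables $(S_0(u,v),S_1(u,v))$, $u<v$, are mutually independent. Suppose that for all $u\ne v$ and $a\in\Sigma$,
$$\Pr[a\in S_0(u,v)]\ge(1-\gamma)\frac{\log(n|\Sigma|)}{n}\quad\text{and}\quad\Pr[a\in S_1(u,v)]\le\frac{\Lambda\log n}{n}.$$
Then w.h.p.\ every admissible system $S$ with $S_0\subseteq S\subseteq S_1$ is Hamilton-universal.
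\end{theorem}

We give two more applications. The first concerns the \emph{$m$-digraph process}, in which the $mn(n-1)$ colored arcs are inserted in a uniformly random order. Here a pattern prescribes both the color and the direction of every edge of the cycle. The case $m=1$ of the next theorem is due to Montgomery \cite{Mon}, who also located the threshold for each individual orientation. See \cite{KS} for a recent universality result on rainbow oriented cycles in randomly perturbed digraphs.

\begin{theorem}\label{digraphs}
Let $1\le m=m(n)\le n$. Then w.h.p.\ the $m$-digraph process becomes Hamilton-universal at the first step at which every vertex has positive in-degree and positive out-degree in all $m$ digraphs.
\end{theorem}

The second application answers another question from \cite{Fbib}: does the result of Frieze and Pegden hold for all patterns simultaneously? The constant pattern in the rarest color shows that the bound below is best possible.

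\begin{theorem}\label{colored}
Let $\pi_1\le\cdots\le\pi_m$ be positive constants with sum $1$. Color the edges of $\mathcal G(n,p)$ independently, using color $a$ with probability $\pi_a$. If $\pi_1p\ge\frac{\log n+\log\log n+\omega(1)}{n}$, then w.h.p.\ the color classes form a Hamilton-universal family.
\end{theorem}

Our starting point is McDiarmid's coupling \cite{McD}, in the colored form of Ferber and Krivelevich \cite{FK}, which compares a colored random graph with one whose edges carry all colors at once. From \cite{FK} we also take the plan of treating the vertices of small degree first and closing the cycle inside a small reserved set. Montgomery \cite{Mon} showed how to obtain universality from the coupling: another part of the random graph is used to cover the badly behaved vertices, which makes the failure probability small enough for a union bound over the patterns. The coupling is also used in \cite{CMM}.

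At the hitting time this approach meets an obstacle. There may be $n^n$ patterns, while the few edges that can be spared give a failure probability of only $e^{-cn\log n}$, with $c$ tiny. We therefore apply the coupling only to a part of the pattern of length about $\beta n$, which can be chosen in $e^{O(\beta n\log n)}$ ways. We offer this part $\Theta(\beta^{-2})$ different reserved sets with small pairwise intersections. The probability that all of them fail is at most $e^{-c'n\log n}$ with $c'$ \emph{independent of $\beta$}, so the union bound works for small $\beta$. A second difficulty is that with $n$ colors no small set contains a neighbor of every vertex in every color. We handle it by letting the vertices to be covered choose their positions on the cycle.

{\bf Notation.} Logarithms are natural, and $n$ is assumed to be large. Unions and inclusions of systems are taken pair by pair. The \emph{reverse} of a word $w=w_1\ldots w_r$ is $\bar w=\bar w_r\ldots\bar w_1$. For a graph $\Gamma$, we let $N_\Gamma(X)$ be the set of vertices outside $X$ with a neighbor in $X$. We let $\Gamma^*$ be the system that puts all of $\Sigma$ on the edges of $\Gamma$ and nothing elsewhere. A graph is \emph{$s$-joined} if it has an edge between every two disjoint sets of $s$ vertices. Rounding of quantities linear in $n$ is ignored where it does not matter.

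\section{Tools}

This section collects the results needed for the proof of Theorem \ref{general}.

\subsection{Probabilistic tools}

We use Chernoff's bounds in the following form (see, e.g., \cite{JLR}).

\begin{lemma}\label{chernoff}
Let $X$ be a sum of independent indicator variables, and let $0<\mu\le\mathbb EX$. Then
\begin{itemize}
\item $\Pr[X\le\mu/2]\le e^{-\mu/8}$;
\item $\Pr[X\le x]\le e^{-\mu}(e\mu/x)^x$ for $0<x\le\mu$;
\item $\Pr[X\ge x]\le(e\,\mathbb EX/x)^x$ for $x>0$.
\end{itemize}
\end{lemma}

The next lemma is McDiarmid's coupling, and its proof follows that of \cite[Theorem 1.2]{FK}. A system $F$ is \emph{simple} if $|F(u,v)|\le1$ for all $u,v$.

\begin{lemma}\label{coupling}
Let $H$ be a fixed system, let $\mathcal F$ be a family of simple systems, and let $\mathcal P\subseteq\binom{[n]}2$. Let $R$ be a random system, independent on distinct pairs, with $\Pr[a\in R(u,v)]\ge q$ for all $a\in\Sigma$ and $\{u,v\}\in\mathcal P$. Let $\Gamma$ contain each pair of $\mathcal P$ independently with probability $q$. Then
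$$\Pr[H\cup R\text{ contains a member of }\mathcal F]\ge\Pr[H\cup\Gamma^*\text{ contains a member of }\mathcal F].$$
\end{lemma}

\begin{proof}
Take $R$ and $\Gamma$ to be independent, and pass from $\Gamma^*$ to $R$ by replacing the letters on one pair of $\mathcal P$ at a time. It suffices to show that no replacement lowers the probability of the event.

Suppose that $\{u,v\}$ is being replaced, and condition on all the other pairs. If the event holds when no letter is added to $(u,v)$, or fails when all letters are added, then the replacement changes nothing. Otherwise its conditional probability before the replacement is exactly $q$. As the members of $\mathcal F$ are simple, there is a single letter $a$ whose addition to $(u,v)$ makes the event hold. So the conditional probability after the replacement is at least $\Pr[a\in R(u,v)]\ge q$.
\end{proof}

\subsection{Hypergraph matchings and expanders}

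We need two known theorems. The first is due to Haxell \cite{Hax}.

\begin{theorem}\label{haxell}
Let $\mathcal H_1,\ldots,\mathcal H_r$ be families of nonempty sets of size at most $b$. Suppose that for every nonempty $I\subseteq[r]$ and every set $Z$ with $|Z|\le(2b-1)(|I|-1)$, some member of $\bigcup_{i\in I}\mathcal H_i$ is disjoint from $Z$. Then there are pairwise disjoint sets $e_i\in\mathcal H_i$, $i\in[r]$.
\end{theorem}

A graph $\Gamma$ on $N\ge3$ vertices is a \emph{$C$-expander} if $|N_\Gamma(X)|\ge C|X|$ whenever $|X|<N/(2C)$, and there is an edge between every two disjoint sets of size at least $N/(2C)$. The second theorem is due to Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov \cite[Theorem 7.1]{DMMPS}.

\begin{theorem}\label{expander}
For every sufficiently large $C$, every $C$-expander is Hamilton-connected, that is, every two of its vertices are the ends of a Hamilton path.
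\end{theorem}

From now on $C\ge2$ is a fixed integer for which Theorem \ref{expander} holds. The following consequence uses the standard device of deleting a maximal non-expanding set.

\begin{lemma}\label{holes}
Let $\Gamma$ be an $s$-joined graph on a set $Y$, and let $B\subseteq Y$ have size at least $10Cs$. Then there is $X\subseteq Y$ with $|X|<s$ such that $\Gamma[Y']$ is Hamilton-connected whenever $B\setminus X\subseteq Y'\subseteq Y\setminus X$.
\end{lemma}

\begin{proof}
Let $X$ be a largest set with $|X|\le2s$ and $|N_\Gamma(X)\cap B|\le C|X|$. If $|X|\ge s$, then $|N_\Gamma(X)\cap B|\ge|B|-3s>2Cs$, a contradiction. Hence $|X|<s$.

Let $Y'$ be as stated. Then $s\le|Y'|/(2C)$, which gives the second condition for a $C$-expander. If $F\subseteq Y'$ and $0<|F|\le s$, then the maximality of $X$ gives $|N_\Gamma(X\cup F)\cap B|>C(|X|+|F|)$. Therefore $|N_\Gamma(F)\cap(B\setminus X)|>C|F|$. If $s<|F|<|Y'|/(2C)$, then $|N_\Gamma(F)\cap Y'|\ge|Y'|-|F|-s\ge|Y'|/2>C|F|$. So $\Gamma[Y']$ is a $C$-expander, and Theorem \ref{expander} applies.
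\end{proof}

\subsection{Properties of the random system}

Let $S_0,S_1$ be as in Theorem \ref{general}. Fix the constants
$$\delta=\frac1{100C},\qquad\beta=\frac{\gamma^3\delta^4}{200},\qquad\alpha=\frac{\beta^2}{4},$$
and a sufficiently small constant $0<\varepsilon\le\alpha/100$. Put
$$\phi=(\log\log n)^{1/3},\quad d=\lceil\varepsilon\log n\rceil,\quad k=\left\lceil\frac{\phi n}{\log n}\right\rceil,\quad h=\left\lceil\frac{2\log n}{\log\log n}\right\rceil,$$
and also $q=\log n/(2n)$ and $p_1=\Lambda\log n/n$. We will use that
\begin{equation}\label{scales}
h=o(d)\qquad\text{and}\qquad hk=o(n/\phi).
\end{equation}

\emph{Reserve} each pair of vertices independently with probability $\gamma$, and let $H$ be the restriction of $S_0$ to the unreserved pairs. Then $H$ is independent on distinct pairs, and
$$q\le(1-\gamma)^2\frac{\log(n|\Sigma|)}n\le\Pr[a\in H(u,v)]\le p_1.$$
We write $N_a(v)$ for $N_a^H(v)$.

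Fix a set $V^*$ of $\gamma n$ vertices. A pair $(v,a)$ is \emph{deficient} if $|N_a(v)\setminus V^*|<2d$. Let $\SMALL$ be the set of vertices that occur in a deficient pair. For $v\in\SMALL$, let $K(v)$ consist of $v$ and of all the sets $N_a^{S_1}(v)$ with $(v,a)$ deficient.

\begin{lemma}\label{properties}
W.h.p.\ the following properties hold.
\begin{enumerate}[$(P1)$]
\item $|\SMALL|\le n^{0.1}$.
\item The sets $K(v)$ are pairwise disjoint, and each set $N_a(u)$ meets at most three of them.
\item For every letter $a$ and all sets $F,T$ with $|F|\ge k$ and $|T|\ge\alpha n$, some $v\in F$ has $|N_a(v)\cap T|\ge d$.
\item Let $F$ be a set of vertices. For each $v\in F$, let $a(v)$ be a letter and let $M(v)\subseteq N_{a(v)}(v)$ have size at least $d$. Then
$$\Big|\bigcup_{v\in F}M(v)\Big|\ge\min\left\{\frac{|F|d}{10},\frac n{20\phi}\right\}.$$
\item Let $X,T$ be disjoint sets with $|X|\ge k$ and $|T|\ge\alpha n$. Then every word of even length $2\lambda\le\varepsilon|X|$ is spelled in $H$ by a path that alternates between $T$ and $X$ and has both ends in $T$.
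\end{enumerate}
\end{lemma}

\begin{proof}
For $(P1)$ and $(P2)$, fix a set $F$ of at most seven vertices, a vertex $v\in F$ and a letter $a$. The expectation of $|N_a(v)\setminus(V^*\cup F)|$ is at least $\mu=0.999\log(n|\Sigma|)$. As $\varepsilon$ is small, this size is less than $2d$ with probability at most
$$e^{-\mu}(e\mu/2d)^{2d}\le(n|\Sigma|)^{-0.99}.$$
The sum of this bound over all letters is at most $\theta:=n^{-0.97}$, so Markov's inequality gives $(P1)$.

For distinct $v\in F$ these events are independent of each other and of the pairs inside $F$. Hence the probability that two of the sets $K(v)$ intersect is at most $n^2\theta^2(2p_1+np_1^2)=o(1)$. If they are disjoint and $N_a(u)$ meets four of them, then it meets three that do not contain $u$. The probability that this happens for some $u$ and $a$ is at most
$$n|\Sigma|\left(n\theta(p_1+np_1^2)\right)^3=o(1).$$

For $(P3)$, we may assume that $|F|=k$. The sum $\sum_{v\in F}|N_a(v)\cap(T\setminus F)|$ is a sum of independent indicators with mean at least $k\cdot\frac{\alpha n}2\cdot q\ge2kd$. So it is less than $kd$ with probability at most $e^{-\alpha\phi n/32}$. There are at most $|\Sigma|4^n$ choices of $a,F,T$.

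For $(P4)$, by passing to a subset of $F$ it suffices to treat $f:=|F|\le n/(\phi d)$ and to show that the union has more than $z=\lfloor fd/10\rfloor$ elements. Fix $F$, the letters $a(v)$ and a set $T$ of size $z$. If all the sets $M(v)$ lie in $T$, then at least $fd/2$ unordered pairs can be written as $\{v,u\}$ with $v\in F$, $u\in T$ and $a(v)\in H(v,u)$. The number of such pairs is a sum of independent indicators with mean at most $fzp_1$. Since $z/n\le1/\phi=o(1)$, the probability that $(P4)$ fails is at most
$$\sum_f(2n^2)^f\left(\frac{en}z\right)^z\left(\frac{2e\Lambda z}{\varepsilon n}\right)^{fd/2}\le\sum_f\left(2n^2\phi^{-d/10}\right)^f=o(1).$$

For $(P5)$, fix $X$, $T$ and the word. By Lemma \ref{coupling}, the probability of failure is at most the probability that the random bipartite graph between $X$ and $T$, with edge probability $q$, has no path on $2\lambda+2$ vertices.

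In that case run a depth-first search, as in \cite{BKS}. Stop when the finished vertices first make up at least a third of one side. The stack is a path, so it holds at most $\lambda+1\le\min\{|X|,|T|\}/6$ vertices of each side. Thus at least half of the other side is unvisited, and no finished vertex is adjacent to an unvisited one. This gives subsets of $X$ and $T$ that span at least $|X||T|/6$ pairs and no edge, which has probability at most $2^ne^{-\alpha|X|\log n/12}$. There are at most $e^{2\varepsilon|X|\log n}$ words and at most $3^n$ pairs $(X,T)$. As $|X|\log n\ge\phi n$, the union bound gives $o(1)$.
\end{proof}

In the next two subsections we assume that $(P1)$--$(P5)$ hold.

\subsection{Connecting pairs of vertices}

\begin{definition}
Let $U\subseteq[n]$. Every vertex is \emph{$U$-safe} for the empty word. A vertex $v$ is \emph{$U$-safe} for the word $aw$ if at least $d$ vertices of $N_a(v)\cap U$ are $U$-safe for $w$.
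\end{definition}

Enlarging $U$ preserves safety. Moreover, $(P3)$ and induction on the length of the word give the following:
\begin{equation}\label{fewunsafe}
\text{if }|U|\ge2\alpha n,\text{ then for each word fewer than }k\text{ vertices are not }U\text{-safe.}
\end{equation}

Put $\ell=2h+2$. A \emph{request} is a triple $(x,y,w)$, where $x\ne y$, the word $w$ has length $\ell$ or $\ell+1$, the vertex $x$ is $U$-safe for the first $h$ letters of $w$, and $y$ is $U$-safe for the first $h$ letters of $\bar w$. A \emph{connector} for the request is a path from $x$ to $y$ that spells $w$ in $H$ and has all its inner vertices in $U$.

The proof of the next lemma expands from many requests at once while narrowing down to a single one, an idea used by Montgomery \cite{Mtree} for uncolored graphs.

\begin{lemma}\label{connecting}
Let $|U|\ge3\alpha n$. Consider a list of at most $100k$ requests, in which every vertex occurs as an end at most eight times. Then the requests have connectors with pairwise disjoint interiors.
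\end{lemma}

Note that a connector is allowed to pass through an end of another request.

\begin{proof}
By Theorem \ref{haxell}, it suffices to show the following for any $j\ge1$ of the requests. If $Z$ contains their ends and $|Z|\le6hj$, then one of them has a connector whose interior avoids $Z$.

Let $g=\lceil\sqrt{\log n}\,\rceil$, so that $g^h\ge n$ and $g=o(h)$. Put $r_i=\lceil j/g^i\rceil$ and $b_i=\min\{g^i,100k\}$, and note that
\begin{equation}\label{fronts}
j\le r_ib_i\le j+b_i\le200k.
\end{equation}

For $i=0,\ldots,h$ we keep $r_i$ \emph{active} requests, each with two \emph{fronts} of $b_i$ vertices. For an active request $(x,y,w)$, every vertex of the first front is reached from $x$ by a path that spells $w_1\ldots w_i$ and runs through the earlier first fronts of this request. It is also $U$-safe for $w_{i+1}\ldots w_h$. The second front has the same properties with respect to $y$ and $\bar w$. The fronts at level $0$ are the ends themselves. All fronts at positive levels are pairwise disjoint subsets of $U\setminus Z$.

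Suppose that level $i<h$ has been built. By safety, each front vertex has at least $d$ \emph{candidates}: neighbors in $U$, in the next letter, that are safe for the remaining letters. Call a vertex \emph{used} if it lies in $Z$ or in a front, or if it has already been picked at this level. Go through the current fronts and let each of their vertices pick $2g$ unused candidates. If fewer are available, it picks all of them and \emph{fails}.

By \eqref{fronts}, the fronts built so far contain at most $4hr_ib_i$ vertices. So at the end the number of used vertices is at most
$$6hj+4hr_ib_i+4gr_ib_i\le11hr_ib_i=o(n/\phi).$$
Every candidate of a failed vertex is used. If there are $f$ failures, they involve at least $f/8$ distinct vertices, and $(P4)$ gives $fd/80\le11hr_ib_i$. By \eqref{scales}, $f=o(r_ib_i)$. Hence, for at least $\lceil r_i/2\rceil\ge r_{i+1}$ active requests, at most half of each front fails. For such a request each front has picked at least $gb_i\ge b_{i+1}$ vertices. Keeping $r_{i+1}$ of these requests, and $b_{i+1}$ picked vertices for each of their fronts, we obtain level $i+1$.

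At level $h$ we have a request $(x,y,w)$ with fronts $F_x,F_y$ of size $100k$. Let $U'$ be obtained from $U$ by deleting $Z$ and all the fronts, so that $|U'|\ge3\alpha n-o(n)$. Let $U_x$ be the set of vertices of $U'$ reached from $F_x$ by the letter $w_{h+1}$. Let $U_y$ be the set of those reached from $F_y$ by the $(h+1)$st letter of $\bar w$. By $(P3)$, each of these sets misses fewer than $\alpha n$ vertices of $U'$. If $w$ has length $\ell$, a vertex of $U_x\cap U_y$ completes a connector. If it has length $\ell+1$, then $(P3)$ gives an edge from $U_x$ to $U_y$ with the letter $w_{h+2}$, and this edge completes a connector.
\end{proof}

\subsection{Covering a small set}

Fix a system $S\supseteq H$ and a word $\chi_1\ldots\chi_n$, extended periodically to all integer indices. We refer to integers as \emph{positions}. A \emph{piece on} $[i,j]$ is a path that spells $\chi_{i+1}\ldots\chi_j$ in $S$, so that its vertices occupy the positions $i,\ldots,j$. A piece may be a single vertex.

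The piece is \emph{$U$-safe} if its first vertex is $U$-safe for $\bar\chi_i\bar\chi_{i-1}\ldots\bar\chi_{i-h+1}$ and its last vertex is $U$-safe for $\chi_{j+1}\ldots\chi_{j+h}$. Let $\Safe(U,[i,j])$ be the set of vertices that are $U$-safe for both of these words. If $|U|\ge2\alpha n$, then by \eqref{fewunsafe} this set misses fewer than $2k$ vertices. We say that $v$ is $U$-safe \emph{at} $i$ if $v\in\Safe(U,[i,i])$.

A sequence of intervals is \emph{well spaced} if each starts $2\ell$, $2\ell+1$ or $2\ell+2$ positions after the end of the preceding one. The \emph{block after} position $j$ is the set $J=\{j+2\ell,j+4\ell,\ldots,j+16k\ell\}$ of $8k$ positions. A vertex is \emph{$(U,J)$-good} if it is $U$-safe at $4k$ or more positions of $J$. Counting pairs of a vertex and a position, we obtain:
\begin{equation}\label{fewbad}
\text{if }|U|\ge2\alpha n,\text{ then fewer than }4k\text{ vertices are not }(U,J)\text{-good.}
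\end{equation}

The next lemma joins pieces into a single one and covers a set of good vertices on the way. These vertices may lie in $U$.

\begin{lemma}\label{covering}
Suppose that
\begin{enumerate}[$(i)$]
\item $U$ and $Q$ are disjoint sets with $|U|\ge3\alpha n$ and $|Q|\ge\alpha n$;
\item we are given at most $k$ vertex-disjoint $U$-safe pieces, all avoiding $U\cup Q$;
\item the intervals of the pieces and the positions of a block $J$ together form a well spaced sequence, which starts at $i$ and ends at $j$;
\item $E$ is a set of at most $4k$ vertices, all $(U,J)$-good, which avoids $Q$ and the pieces.
\end{enumerate}
Then there is a piece on $[i-\ell,j+\ell]$, with both ends in $Q$, that contains every given piece in its place and contains $E$. All its other vertices lie in $U\cup Q$, and all its other edges come from $H$.
\end{lemma}

\begin{proof}
Greedily assign the vertices of $E$ to distinct positions of $J$ at which they are $U$-safe. We call the given pieces and the positions of $J$ \emph{items}. For each position of $J$ choose a \emph{substitute}, a vertex of $Q$ that is $U$-safe there. Between every two consecutive items take a position at distance $\ell$ or $\ell+1$ from both, and take also the positions $i-\ell$ and $j+\ell$. For each of these positions choose an \emph{anchor}, a vertex of $Q$ that is $U$-safe there. Only $O(k)=o(n)$ vertices are needed, so they can all be distinct.

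A \emph{route} for an item leads from the preceding anchor to the following one. It consists of a connector, a middle part and another connector, and it spells the corresponding part of $\chi$. We ask for the following routes:
\begin{itemize}
\item for a piece, one route with the piece as its middle part;
\item for a position with no assigned vertex, one route through its substitute;
\item for a position with an assigned vertex, two routes through that vertex and two through its substitute.
\end{itemize}
This makes at most $72k$ requests, and each vertex is an end of at most eight. Lemma \ref{connecting} supplies connectors with pairwise disjoint interiors.

It remains to choose one route per item so that no vertex of $E$ is visited twice. Draw an arc from an item $x$ to an item $y$ if the vertex assigned to $y$ is an inner vertex of a connector in a route for $x$. All in-degrees are at most one. Hence the directed cycles, including loops, are vertex-disjoint, and they contain only positions with an assigned vertex. On each cycle pick one arc and discard the route that creates it. Every position with an assigned vertex still has a route of each kind, and the arcs created by the remaining routes form an acyclic digraph.

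Go through the items in a topological order of this digraph. For a position with an assigned vertex $v$, choose a route through the substitute if $v$ lies on a route chosen earlier, and a route through $v$ otherwise. For every other item choose its only route. No connector chosen at this step or later has $v$ in its interior, so $v$ is visited exactly once. The chosen routes therefore concatenate to the required piece.
\end{proof}

\subsection{Completing a partial cycle}

A \emph{task} consists of a set $Y$, distinct vertices $x_1,y_1,\ldots,x_r,y_r\notin Y$ and words $w^1,\ldots,w^r$, where $r\le\log n$. A system \emph{solves} the task if it contains vertex-disjoint paths, the $i$th going from $x_i$ to $y_i$ and spelling $w^i$, whose interiors together cover exactly $Y$. Put
$$s=\delta\beta n,\qquad\sigma=\frac{4\beta^2n}\gamma,\qquad t=\left\lceil\frac{s^2}{\sigma^2}\right\rceil.$$
Note that $t$ is bounded, and that $t\le2s^2/\sigma^2$ because $s\ge\sigma$. A task is \emph{flexible} if $H\cup\Gamma^*$ solves it for every $s$-joined graph $\Gamma$ on $Y$. This property depends only on the task and on $H$.

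The following lemma is where we beat the number of patterns.

\begin{lemma}\label{tasks}
W.h.p.\ the following holds. Suppose that $t$ flexible tasks, with sets $Y_1,\ldots,Y_t$, satisfy
\begin{enumerate}[$(i)$]
\item all of them have the same words, of total length at most $2\beta n$, and
\item $|Y_i\cap Y_j|\le\sigma$ for $i\ne j$.
\end{enumerate}
Then $S_0$ solves at least one of them.
\end{lemma}

\begin{proof}
Fix $t$ tasks satisfying $(i)$ and $(ii)$. Let $\mathcal B$ be the event that all are flexible and $S_0$ solves none. Condition on the set $\mathcal P$ of reserved pairs and on $H$. The restriction $R$ of $S_0$ to $\mathcal P$ then satisfies the hypothesis of Lemma \ref{coupling}, and $S_0=H\cup R$. Let $\Gamma$ contain each pair of $\mathcal P$ independently with probability $q$.

A solution of a task is a simple system. So we may apply Lemma \ref{coupling} to the family of all solutions of all $t$ tasks, and we obtain
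$$\Pr[\mathcal B\mid\mathcal P,H]\le\Pr[\text{no }\Gamma[Y_i]\text{ is }s\text{-joined}\mid\mathcal P].$$
After averaging over $\mathcal P$, the graph $\Gamma$ is distributed as $\mathcal G(n,\gamma q)$.

If no $\Gamma[Y_i]$ is $s$-joined, then each $Y_i$ contains two disjoint $s$-sets with no edge between them. There are at most $4^{nt}$ ways to choose these sets. By $(ii)$, the number of distinct pairs that must be non-edges is at least
$$ts^2-\binom t2\binom\sigma2\ge\frac{ts^2}2\ge\frac{s^4}{2\sigma^2}=\frac{\gamma^2\delta^4n^2}{32}.$$
Thus $\Pr[\mathcal B]\le\exp\left(O(n)-\gamma^3\delta^4n\log n/64\right)$.

The common words can be chosen in $\exp((2\beta+o(1))n\log n)$ ways. The sets and the ends of all $t$ tasks can be chosen in $e^{O(n)}$ ways. Since $2\beta=\gamma^3\delta^4/100$, the union bound completes the proof.
\end{proof}

\section{Proof of Theorem \ref{general}}

\begin{proof}
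Assume that the conclusions of Lemmas \ref{properties} and \ref{tasks} hold. Fix an admissible system $S$ with $S_0\subseteq S\subseteq S_1$, and a word $\chi$ of length $n$. The rest of the argument is deterministic.

We will construct $t$ partial cycles, all occupying the same positions and each avoiding most of a different reserved set. Completing any one of them is a flexible task, so Lemma \ref{tasks} will complete one.

\medskip
{\bf Step 1: the vertices of small degree.} We build a piece for each $v\in\SMALL$ in turn. Let $j$ be the last position occupied so far, with $j=0$ initially. A vertex at position $i$ needs the two letters $\bar\chi_i$ and $\chi_{i+1}$. Place $v$ at a position $i\in\{j+2\ell+1,j+2\ell+2\}$ where these are not both the exceptional letter of $v$. This is possible: if both equal the exceptional letter $a$ at position $i$, then $\bar\chi_{i+1}=\bar a\ne a$.

If $(v,\bar\chi_i)$ is deficient, put a vertex of $N^S_{\bar\chi_i}(v)$ at position $i-1$. If $(v,\chi_{i+1})$ is deficient, put a vertex of $N^S_{\chi_{i+1}}(v)$ at position $i+1$. By admissibility these vertices exist and can be taken distinct. The resulting piece has at most three vertices and lies in $K(v)$. So the pieces are disjoint by $(P2)$, and their intervals are well spaced.

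Let $V_0$ be the set of vertices of these pieces, and let $U_0=[n]\setminus(V^*\cup V_0)$. By $(P2)$, every pair $(u,a)$ that is not deficient has $|N_a(u)\cap U_0|\ge2d-9\ge d$. Since $U_0$ avoids $\SMALL$, induction on the length shows that such a vertex $u$ is $U_0$-safe for every word beginning with $a$. In particular, every vertex outside $\SMALL$ is $U_0$-safe for all words. An end of one of our pieces either lies outside $\SMALL$, by $(P2)$, or needs a letter in which it is not deficient. Hence all these pieces are $U_0$-safe.

\medskip
{\bf Step 2: the positions and the reserved sets.} Put
$$\lambda=\left\lfloor\frac{\varepsilon\alpha n}2\right\rfloor,\qquad\rho=\left\lfloor\frac{(1-\beta-3\alpha)n}{2\lambda+1}\right\rfloor=O(1).$$
We lay out the following positions, from left to right.
\begin{itemize}
\item $J_0$ is the block after the last position used in Step 1 (after $0$ if $\SMALL=\emptyset$). We let $I_0$ be the interval that Lemma \ref{covering} produces from the pieces of Step 1 and $J_0$. Its length is $O(hk)=o(n)$.
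\item $J_1$ is the block after the end of $I_0$. It is followed by $\rho$ \emph{long intervals} of $2\lambda+1$ positions, each starting $2\ell$ positions after the end of its predecessor. We let $I_1$ be the interval that Lemma \ref{covering} produces from $I_0$, $J_1$ and the long intervals.
\item $J_2$ is the block after the end of $I_1$.
\end{itemize}

Choose sets $W_1,\ldots,W_t\subseteq V^*$ of size $\beta n$ with $|W_i\cap W_j|\le2\beta^2n/\gamma$ for $i\ne j$. As $t$ is bounded, independent uniformly random subsets of $V^*$ have this property w.h.p. In the next two steps we fix one of these sets, call it $W$, and split it into five equal parts $A_1,A_2,Q,T,B$.

\medskip
{\bf Step 3: a partial cycle for $W$.} Let $E^0=\emptyset$, and let $E^{i+1}$ be the set of vertices that are not $(A_1\setminus(V_0\cup E^i),J_1)$-good. By induction, using \eqref{fewbad} and the monotonicity of safety, these sets increase and have size less than $4k$. Let $E_0$ be their final value, and put $U_1=A_1\setminus(V_0\cup E_0)$. Then $|U_1|\ge3\alpha n$, and
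\begin{equation}\label{allgood}
\text{every vertex outside }E_0\text{ is }(U_1,J_1)\text{-good.}
\end{equation}

Apply Lemma \ref{covering} with $U=U_0$, the pieces of Step 1, the block $J_0$ and $E=E_0\setminus V_0$. The role of $Q$ is played by
$$\left(V^*\cap\Safe(U_1,I_0)\right)\setminus(W\cup V_0\cup E_0).$$
We obtain a $U_1$-safe piece $P_0$ on $I_0$. It contains $V_0\cup E_0$ and no other vertex of $W$. In particular, it avoids $U_1$.

Next we fill the long intervals one at a time, with disjoint pieces avoiding $W$ and $P_0$. When a long interval $I$ is treated, at least $3\alpha n-o(n)$ vertices outside $W$ are still unused. Among them choose two disjoint sets of size $\alpha n$ inside $\Safe(U_1,I)$. Then $(P5)$ gives a $U_1$-safe piece on $I$. We call these the \emph{long pieces}.

Let $Y$ be the set of vertices that lie neither on $P_0$ nor on a long piece. By the choice of $\rho$,
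\begin{equation}\label{sizeY}
|Y\setminus W|\le4\alpha n=\beta^2n,\qquad|W\setminus Y|=o(n),\qquad U_1\subseteq Y.
\end{equation}
Filling the $\rho+1$ gaps between these pieces, so as to obtain a Hamilton cycle that spells $\chi$, is a task with the set $Y$. Its words are the parts of $\chi$ in the gaps, including the gap that closes the cycle. They do not depend on $W$, and their total length is $|Y|+\rho+1\le2\beta n$.

\medskip
{\bf Step 4: the task is flexible.} Let $\Gamma$ be an $s$-joined graph on $Y$. Since $|B\cap Y|\ge\beta n/10=10Cs$, Lemma \ref{holes} applies to $B\cap Y$ and gives a set $X\subseteq Y$ with $|X|<s$. We first cover $X$ using edges of $H$, without touching $B\setminus X$. Put
$$U_2=(A_2\cap Y)\setminus X,\qquad Q'=(Q\cap Y)\setminus X,\qquad T'=(T\cap Y)\setminus X.$$
Each of these sets has at least $\beta n/6$ vertices.

Let $E_1$ be the set of vertices of $X$ that are not $(U_2,J_2)$-good. By \eqref{fewbad} we have $|E_1|<4k$, and by \eqref{allgood} all its vertices are $(U_1,J_1)$-good. Apply Lemma \ref{covering} with $U=U_1$, the piece $P_0$, the long pieces, the block $J_1$ and $E=E_1$. The role of $Q$ is played by $Q'\cap\Safe(U_2,I_1)$. We obtain a $U_2$-safe piece $P_1$ on $I_1$. Its vertices in $Y$ number $o(n)$ and lie in $E_1\cup U_1\cup Q'$. In particular, $P_1$ avoids $U_2$ and $T'$.

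As long as the set $X'$ of uncovered vertices of $X$ has size at least $k$, we add a further piece as follows. Let $\lambda'=\lfloor\varepsilon|X'|/2\rfloor$. Let $I$ be the interval of $2\lambda'+1$ positions that starts $2\ell$ positions after the end of the previous such interval (for the first one, after the end of $J_2$). Apply $(P5)$ to $X'$ and to the unused vertices of $T'\cap\Safe(U_2,I)$. This gives a $U_2$-safe piece on $I$ that covers $\lambda'$ vertices of $X'$ and avoids $U_2$. These pieces use at most $2s$ vertices of $T'$ in total, so at least $\alpha n$ suitable vertices are always available. The set $X'$ shrinks geometrically, so we stop after $O(\log n)$ pieces.

Let $E_2$ be the set of vertices of $X$ that are still uncovered. Then $|E_2|<k$, and all its vertices are $(U_2,J_2)$-good, because $E_1$ lies on $P_1$. Apply Lemma \ref{covering} with $U=U_2$, the piece $P_1$, the new pieces, the block $J_2$ and $E=E_2$. The role of $Q$ is played by the unused part of $Q'$. We obtain a piece $P_2$ that covers $X$, avoids $(B\cap Y)\setminus X$, and has its ends $x,y$ in $Y\setminus X$. It contains $P_0$ and the long pieces in their places, and all its other edges come from $H$.

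The set $Y'=([n]\setminus V(P_2))\cup\{x,y\}$ satisfies $(B\cap Y)\setminus X\subseteq Y'\subseteq Y\setminus X$. By Lemma \ref{holes}, the graph $\Gamma[Y']$ has a Hamilton path from $y$ to $x$. In $\Gamma^*$ this path spells every word of its length, so it closes $P_2$ into a Hamilton cycle that spells $\chi$. Hence $H\cup\Gamma^*$ solves the task.

\medskip
We have now obtained $t$ flexible tasks with the same words, one for each $W_i$. By \eqref{sizeY}, their sets satisfy
$$|Y_i\cap Y_j|\le\frac{2\beta^2n}\gamma+2\beta^2n\le\sigma\qquad\text{for }i\ne j.$$
By Lemma \ref{tasks}, the system $S_0\subseteq S$ solves one of them. Together with the corresponding pieces from Step 3, this solution is a Hamilton cycle of $S$ that spells $\chi$.
\end{proof}

\section{Applications of Theorem \ref{general}}

We prove the two hitting time results together, and then turn to randomly colored graphs.

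\begin{proof}[Proof of Theorems \ref{main} and \ref{digraphs}]
The constant words show that neither process is Hamilton-universal before the stated step. Give each colored edge, or colored arc, an independent uniform label in $[0,1]$, and run the process in increasing order of the labels. Let $S(p)$ be the system formed by those with label at most $p$. Here $|\Sigma|=m$ for graphs and $|\Sigma|=2m$ for digraphs. Put
$$p_0=(1-\gamma)\frac{\log(n|\Sigma|)}n,\qquad S_0=S(p_0),\qquad S_1=S\left(\frac{3\log n}n\right).$$

Let $Z$ count the pairs $(v,a)$ with $N_a^{S_0}(v)=\emptyset$. Then $\mathbb EZ=(1+o(1))(n|\Sigma|)^\gamma\to\infty$. The events for two different pairs involve at most one common label, so $\mathbb E[Z(Z-1)]\le(\mathbb EZ)^2/(1-p_0)$. By Chebyshev's inequality, $Z>0$ w.h.p. On the other hand, the expected number of pairs with $|N_a^{S_1}(v)|\le1$ is $O(n|\Sigma|\cdot n^{-3}\log n)=o(1)$. Hence w.h.p.\ the system $S$ at the stated step satisfies $S_0\subseteq S\subseteq S_1$.

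For graphs, $S$ is admissible by definition. For digraphs, the sets $N_a^{S_0}(v)$, $a\in\Sigma$, are independent for fixed $v$. So the probability that some vertex has $|N_a^{S_0}(v)|\le1$ for two different letters is
$$O\left(n|\Sigma|^2\cdot(n|\Sigma|)^{-2+2\gamma}\log^2n\right)=o(1),$$
and w.h.p.\ $S$ is admissible here too. Theorem \ref{general} now gives both hitting time statements.

For the last assertion of Theorem \ref{main}, note that $S(p)$ consists of $m$ independent copies of $\mathcal G(n,p)$. It therefore suffices to locate the threshold for all of them to have minimum degree at least two. By monotonicity we may assume that $|x_n|\le\log\log n$. The number $Z'$ of pairs $(v,a)$ such that $v$ has degree at most one in $G_a$ then satisfies
$$\mathbb EZ'=(1+o(1))\,nm\cdot np\,e^{-np}=\Theta(e^{-x_n}).$$
Conditioning on the one edge that two such events may share gives $\mathbb E[Z'(Z'-1)]\le(1+o(1))(\mathbb EZ')^2$. Thus w.h.p.\ $Z'=0$ if $x_n\to\infty$, and w.h.p.\ $Z'>0$ if $x_n\to-\infty$.
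\end{proof}

\begin{proof}[Proof of Theorem \ref{colored}]
By monotonicity we may assume that $\pi_1p\le2\log n/n$. The color classes form a system $S$ over $\Sigma=[m]$ that is independent on distinct pairs, and
$$(1-\gamma)\frac{\log(nm)}n\le\Pr[a\in S(u,v)]=\pi_ap\le\frac{2\log n}{\pi_1n}.$$
The class of color $a$ is distributed as $\mathcal G(n,\pi_ap)$, so w.h.p.\ each of the $m$ classes has minimum degree at least two. Apply Theorem \ref{general} with $S_0=S_1=S$ and $\Lambda=2/\pi_1$.
\end{proof}

\end{document}
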